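\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\R{\mathbb{R}}\def\D{\mathbb{D}}\def\VR{\mathbb{VR}}
\def\cS{\mathcal{S}}\def\cV{\mathcal{V}}\def\cJ{\mathcal{J}}
\def\cK{\mathcal{K}}\def\cL{\mathcal{L}}\def\cC{\mathcal{C}}
\def\cP{\mathcal{P}}
\def\Gt{\mathbf{t}}\def\Gn{\mathbf{n}}\def\Gb{\mathbf{b}}\def\Ge{\mathbf{e}}
\def\GA{\mathbf{A}}\def\GE{\mathbf{E}}\def\GH{\mathbf{H}}\def\GI{\mathbf{I}_3}
\def\GK{\mathbf{K}}\def\GM{\mathbf{M}}\def\GQ{\mathbf{Q}}\def\GR{\mathbf{R}}
\def\GT{\mathbf{T}}
\def\eps{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sym}{sym}

\begin{document}
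\title{A SHORT PROOF OF THE ENERGY ASYMPTOTICS FOR STRUCTURES MADE OF STRAIGHT RODS.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Blanchard and Griso on the infimum of
the total energy of a nonlinearly elastic structure of straight rods of radius
$\delta\to0$, for energies of order $\delta^{2\kappa}$, $1<\kappa\le2$. One
convolution produces the one-dimensional fields in the rods and in the junctions
at once, and one family of test deformations serves for every $\kappa$. We also
show that for $\kappa<2$ the original statement needs a restriction on the
forces in the junctions.
\end{abstract}

\section{Introduction}

Consider a body $\cS_\delta$ built from finitely many straight elastic rods of
radius $\delta$. Their axes form a connected graph $\cS$, possibly with cycles,
and some ends are clamped. The forces are scaled so that the infimum
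$m_{\kappa,\delta}$ of the total energy is $O(\delta^{2\kappa})$. For
$1<\kappa\le2$, Blanchard and Griso \cite[Theorems 8.1 and 9.1]{BG} identified
the limit of $m_{\kappa,\delta}/\delta^{2\kappa}$ as the minimum of a functional
of two fields on $\cS$, a deformation $\cV$ and a matrix field $\GR$. If
$\kappa=2$, then $\GR$ takes its values in $SO(3)$ and the functional contains a
bending-torsion energy. If $\kappa<2$, then $\GR$ takes its values in the convex
hull of $SO(3)$ and only the work of the forces remains.

The proof in \cite{BG} starts from a decomposition theorem for a single rod
\cite{BG2}. It matches this decomposition with a rigid motion in each junction,
by interpolation in $SO(3)$, and derives a nonlinear Korn inequality. Each of
the two regimes then has its own test deformations. Three observations shorten
the argument.

First, away from the loose ends of $\cS$, the ball of radius $\delta$ about a
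point of $\cS$ lies in $\cS_\delta$, {\it even when this point is a knot}. So we
mollify the deformation and restrict the result and its gradient to $\cS$. The
two fields obtained are continuous across the knots and satisfy the limit
differential constraint exactly. There is nothing to match, and Poincar\'e's
inequality replaces Korn's inequality for the structure. Second, the matrix
field need not be projected on $SO(3)$. The resulting error in the strain is
constant on each cross-section, and it disappears when we take the odd part.
Third, the upper bound for $\kappa<2$ follows from the one for $\kappa=2$ by
density. The cycles are closed exactly by means of an explicit loop of
rotations. The only result we use beyond textbook analysis is the rigidity
estimate of \cite{FJM}, which \cite{BG} uses too.

The statement for $\kappa<2$ requires some care. In \cite{BG} the force near a
knot $A$ may contain a large term $G_A$ with zero resultant. Its first moment
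multiplies $\GR(A)$ in the limit functional, although $\GR$ is only an $L^2$
field. The functional is therefore defined only when these moments vanish, and
we assume that they do. For $\kappa\le3/2$ we also assume $G_A=0$. Neither
assumption can be dropped: Subsection \ref{SubG} gives a counterexample for
each, and the one concerning the moments applies whatever meaning is given to
$\GR(A)$. Both assumptions hold for the forces announced in the introduction of
\cite{BG}. For $\kappa=2$ there is no restriction. Two numerical constants of
\cite{BG} are corrected in passing.

The bending-torsion model of one rod is due to Mora and M\"uller \cite{MM}. For
one rod at higher energies see \cite{Sc} and \cite{EK}. Apart from \cite{BG},
the closest work is that of Tamba\v ca and Vel\v ci\'c \cite{TV}. It treats one
junction, general cross-sections and $\kappa=2$, using piecewise constant
rotations, difference quotients and a separate argument for the continuity of
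the deformation at the knot. Several of our tools are borrowed. Mollification at
the scale of the thickness is used for plates in \cite{FJM2}. The identification
and truncation of the strain follow \cite{FJM,MM}. The piecewise affine
interpolation and the convex combination with the identity in our appendix come
from the appendix of \cite{BG}. Realizing a point of a convex hull as the mean
of a loop is the basic device of Gromov's convex integration \cite{Gr}.

Section 2 fixes the geometry and Section 3 contains the convolution estimates.
The energy and the forces are introduced in Section 4. The cases $1<\kappa<2$
and $\kappa=2$ are treated in Sections 5 and 6. The appendix contains the two
constructions needed for the upper bounds, followed by the discussion of the
forces $G_A$.

\section{Geometry and notations.}

\subsection{The rod structure.}
The skeleton $\cS\subset\R^3$ is a connected union of segments
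$\gamma_i=\varphi_i([0,L_i])$, $1\le i\le N$, where $\varphi_i(s)=P_i+s\Gt_i$
and $(\Gt_i,\Gn_i,\Gb_i)$ is a direct orthonormal frame. Two segments share at
most one point, called a knot. We cut the segments at the knots, which does not
change the problem. The set $\cK$ of knots is then contained in the set $\Gamma$
of extremities. We put
\[
\omega_i=\{Y=Y_2\Gn_i+Y_3\Gb_i\;:\;|Y|<1\},\qquad
\Omega_i=\,]0,L_i[\,\times\omega_i,
\]
\[
\cP_{i,\delta}=\{\varphi_i(s)+\delta Y\;:\;(s,Y)\in\Omega_i\},\qquad
\cS_\delta=\bigcup_{i=1}^N\cP_{i,\delta}\cup\bigcup_{A\in\cK}B(A,\delta).
\]
We often omit the index $i$, and $\Omega$ is the disjoint union of the
$\Omega_i$. Throughout, $\delta$ is small, and $C$ depends neither on $\delta$
nor on the deformation.

\subsection{The junctions.}
For $A\in\Gamma$ and $h\ge1$, let $\cJ_{A,h\delta}$ be the union of the end
pieces of length $h\delta$ of the rods which end at $A$, together with
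$B(A,\delta)$ if $A\in\cK$. We write $\cJ_{A,h\delta}=A+\delta\cJ_{A,h}$. The
fixed set $\cJ_{A,h}$ is a cylinder or a union of convex sets containing the
unit ball. It is thus star-shaped with respect to a ball, hence a Lipschitz
domain.

We fix $\rho\ge1$ such that, up to a null set, $\cS_\delta$ is the disjoint
union of the junctions $\cJ_{A,\rho\delta}$, $A\in\cK$, and of the portions
$s\in I_{i,\delta}$ of the rods. Here $I_{i,\delta}$ is $]0,L_i[$ deprived of
the points at distance at most $\rho\delta$ from a knot.

\subsection{The functional spaces.}
A field is in $H^1(\cS)$ if it is continuous on $\cS$ and $H^1$ on each segment.
A prime stands for $d/ds$, and $\varphi$ is the identity map of $\cS$. Matrices
carry the Frobenius product $:$ and norm $|\cdot|$. For a field $v$ on
$\cS_\delta$ we set $\Pi_\delta v(s,Y)=v(\varphi_i(s)+\delta Y)$ on $\Omega_i$.
With $\nabla_Yw=\partial_{Y_2}w\otimes\Gn+\partial_{Y_3}w\otimes\Gb$ we have
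\begin{equation}\label{grad}
\Pi_\delta\nabla v=\partial_s(\Pi_\delta v)\otimes\Gt
+\delta^{-1}\nabla_Y(\Pi_\delta v).
\end{equation}
A nonempty set $\Gamma_0\subset\Gamma$ is given. The set $\D_\delta$ consists of
the $v\in H^1(\cS_\delta;\R^3)$ which equal the identity $I_d$ on the end
sections of the rods at the points of $\Gamma_0$. With $\cC$ the (compact)
convex hull of $SO(3)$, the limit sets are
\begin{align*}
\VR_1&=\{(\cV,\GR)\in H^1(\cS;\R^3)\times L^2(\cS;\cC)\;:\;
\cV'=\GR\Gt,\ \ \cV=\varphi\text{ on }\Gamma_0\},\\
\VR_2&=\{(\cV,\GR)\in\VR_1\;:\;\GR\in H^1(\cS;SO(3)),\ \
\GR=\GI\text{ on }\Gamma_0\}.
\end{align*}

\section{An approximation theorem.}

The rigidity estimate \cite[Theorem 3.1]{FJM} says that, for a bounded Lipschitz
domain $U_1\subset\R^3$ and $v\in H^1(U_1;\R^3)$, some $\GQ\in SO(3)$ satisfies
$\|\nabla v-\GQ\|_{L^2(U_1)}\le C(U_1)\|\dist(\nabla v,SO(3))\|_{L^2(U_1)}$. By
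scaling and Poincar\'e's inequality, if $U$ is a translate of $\delta U_1$ and
$v\in H^1(U;\R^3)$, there is a rigid motion $a(x)=a(0)+\GQ x$ with
\begin{equation}\label{rig}
\|\nabla v-\GQ\|_{L^2(U)}+\delta^{-1}\|v-a\|_{L^2(U)}\le CD_U,\qquad
D_U=\|\dist(\nabla v,SO(3))\|_{L^2(U)}.
\end{equation}

\begin{theorem}\label{approx}
Let $v\in\D_\delta$ and $D=\|\dist(\nabla v,SO(3))\|_{L^2(\cS_\delta)}$. There
are Lipschitz fields $\cV:\cS\to\R^3$ and $\GM:\cS\to\R^{3\times3}$ with
$\cV'=\GM\Gt$ such that, if $r$ and $r_A$ are defined by
\begin{equation}\label{dec}
\begin{aligned}
\Pi_\delta v&=\cV+\delta\GM Y+\delta r&&\text{in }\Omega,\\
v(A+\delta z)&=\cV(A)+\delta\GM(A)z+\delta r_A(z)&&\text{for }z\in\cJ_{A,\rho},
\end{aligned}
\end{equation}
then
\begin{gather}
\|\dist(\GM,SO(3))\|_{L^2(\cS)}+\delta\|\GM'\|_{L^2(\cS)}+\|r\|_{L^2(\Omega)}
+\|\Pi_\delta\nabla v-\GM\|_{L^2(\Omega)}\le CD/\delta,\label{E1}\\
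\dist(\GM(A),SO(3))+\|r_A\|_{L^2(\cJ_{A,\rho})}\le CD/\delta^{3/2}
\qquad(A\in\cK),\label{E2}\\
\delta^{-1}|\cV(A)-A|+|\GM(A)-\GI|\le CD/\delta^{3/2}
\qquad(A\in\Gamma_0).\label{E3}
\end{gather}
\end{theorem}

\begin{proof}
{\it Step 1. The fields.} Let $\eta\in C_c^\infty(B(0,1))$ be even with integral
$1$, let $\eta_\delta=\delta^{-3}\eta(\cdot/\delta)$ and $u=\eta_\delta*v$. For
$p\in\cS$ we put $\hat p=p$, unless $p$ is within $\delta$ of some
$A\in\Gamma\setminus\cK$. In that case $\hat p$ is the point of the same segment
at distance $\delta$ from $A$. Since $B(\hat p,\delta)\subset\cS_\delta$, the
map $u$ is defined and smooth near $\hat p$. The fields
\[
\GM(p)=\nabla u(\hat p),\qquad \cV(p)=u(\hat p)+\GM(p)(p-\hat p)
\]
are Lipschitz on $\cS$, and $\cV'=\GM\Gt$.

\noindent{\it Step 2. The estimates.} We cover $\cS$ by pieces $\sigma$ and
attach a cell $U$ to each of them. For $A\in\Gamma$ we take
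$\sigma=\{p\in\cS:|p-A|\le\rho\delta\}$ and $U=\cJ_{A,(\rho+1)\delta}$. We cover
each $[\rho\delta,L_i-\rho\delta]$, with multiplicity at most two, by
subintervals $\sigma=[s_0,s_0+\delta]$, and take for $U$ the portion
$s_0-\delta<s<s_0+2\delta$ of the rod. The cells have finitely many shapes up to
translation and dilation, and their overlap is bounded, so $\sum D_U^2\le CD^2$.

Fix $(\sigma,U)$ and take $a$ as in \eqref{rig}. For $p\in\sigma$ we have
$B(\hat p,\delta)\subset U$. As $\eta$ is even, $u-a=\eta_\delta*(v-a)$, and the
Cauchy--Schwarz inequality gives
$|\nabla^k(u-a)(\hat p)|\le C\delta^{-k-3/2}\|v-a\|_{L^2(U)}$ for $k=0,1,2$.
Hence
\begin{equation}\label{loc}
\delta^{-1}|\cV-a|+|\GM-\GQ|+\delta|\GM'|\le CD_U/\delta^{3/2}
\qquad\text{on }\sigma.
\end{equation}
The cross-sections above $\sigma$ lie in $U$, and there
\[
\delta r=\Pi_\delta(v-a)-(\cV-a)-\delta(\GM-\GQ)Y,\qquad
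\Pi_\delta\nabla v-\GM=\Pi_\delta(\nabla v-\GQ)-(\GM-\GQ).
\]
By \eqref{rig} and \eqref{loc}, the contribution of $\sigma$ to the square of
each term of \eqref{E1} is at most $CD_U^2/\delta^2$. Summing gives \eqref{E1}.
In the cell of a knot,
$\delta r_A(z)=(v-a)(A+\delta z)-(\cV-a)(A)-\delta(\GM(A)-\GQ)z$, which gives
\eqref{E2} in the same way.

Finally consider the cell of $A\in\Gamma_0$. On the clamped section
$A+\delta\omega$, the trace inequality and \eqref{rig} give
$\|I_d-a\|_{L^2}^2\le C\delta D^2$, that is
\[
\delta^{-1}|a(A)-A|+|\GQ\Gn-\Gn|+|\GQ\Gb-\Gb|\le CD/\delta^{3/2}.
\]
Since $\GQ\Gt=\GQ\Gn\wedge\GQ\Gb$, this and \eqref{loc} yield \eqref{E3}.
\end{proof}

\section{Elastic structure.}

The data are those of \cite{BG}. The density $W$ is a continuous function of a
symmetric matrix, and there are $c>0$ and a quadratic form $Q$ such that
\begin{equation}\label{W}
W(E)\ge c|E|^2,\qquad W(E)=Q(E)+o(|E|^2)\quad\text{as }E\to0.
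\end{equation}
In particular $Q(E)\ge c|E|^2$. We set $\widehat W(F)=W(\frac12(F^TF-\GI))$ if
$\det F>0$, and $\widehat W(F)=+\infty$ otherwise. Looking at singular values
shows that $\widehat W(F)\ge\frac c4\dist(F,SO(3))^2$.

Let $f,g^{(\Gn)},g^{(\Gb)}\in L^2(\cS;\R^3)$ and
$g=g^{(\Gn)}\otimes\Gn+g^{(\Gb)}\otimes\Gb$. For $A\in\cK$ let
$F_A,G_A\in L^2(\cJ_{A,\rho};\R^3)$ with $\int G_A=0$. For $1<\kappa\le2$ the
forces are
\begin{align*}
f_{\kappa,\delta}(\varphi_i(s)+\delta Y)
&=\delta^{2\kappa-2}\big(f(s)+\delta^{-1}g(s)Y\big),
&&s\in I_{i,\delta},\ Y\in\omega_i,\\
f_{\kappa,\delta}(A+\delta z)
&=\delta^{2\kappa-3}\big(F_A(z)+\delta^{-1}G_A(z)\big),&&z\in\cJ_{A,\rho}.
\end{align*}
The rescaled work
$\Lambda_\delta(v)=\delta^{-2\kappa}\int_{\cS_\delta}f_{\kappa,\delta}\cdot(v-I_d)$
does not depend on $\kappa$. We study
\[
m_{\kappa,\delta}=\inf_{\D_\delta}J_{\kappa,\delta},\qquad
J_{\kappa,\delta}(v)=\int_{\cS_\delta}\widehat W(\nabla v)
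-\delta^{2\kappa}\Lambda_\delta(v).
\]
With the moments $\GT_A=\int_{\cJ_{A,\rho}}G_A(z)\otimes z\,dz$, the limit work
is\footnote{The factor $1/4$ comes from $\int_\omega Y_2^2=\pi/4$. It is printed
as $1/3$ in \cite{BG}.}
\begin{equation}\label{L}
\begin{aligned}
\cL(\cV,\GR)={}&\pi\int_\cS\Big(f\cdot(\cV-\varphi)+\frac14\,g:(\GR-\GI)\Big)\\
&+\sum_{A\in\cK}\Big[\Big(\int_{\cJ_{A,\rho}}F_A\Big)\cdot(\cV(A)-A)
+\GT_A:(\GR(A)-\GI)\Big].
\end{aligned}
\end{equation}
Let $\cL_\delta$ be the same expression with the integral over $\cS$ restricted
to the intervals $I_{i,\delta}$. For any $v$ written in the form \eqref{dec},
the relations $\int_\omega Y=0$ and $\int G_A=0$ give
\begin{equation}\label{work}
\begin{aligned}
\Lambda_\delta(v)={}&\cL_\delta(\cV,\GM)
+\sum_{i=1}^N\int_{I_{i,\delta}\times\omega_i}(\delta f+gY)\cdot r\\
&+\sum_{A\in\cK}\int_{\cJ_{A,\rho}}
\Big[(\delta F_A+G_A)\cdot r_A+\delta F_A\cdot(\GM(A)-\GI)z\Big].
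\end{aligned}
\end{equation}

\begin{lemma}\label{compact}
Assume that $\kappa>3/2$ or that all the $G_A$ vanish. There are a sequence
$\delta\to0$, deformations $v_\delta\in\D_\delta$ and $(\cV^0,\GR^0)\in\VR_1$
such that, with $D_\delta,\cV_\delta,\GM_\delta$ given by Theorem \ref{approx},
\begin{gather}
\lim\frac{J_{\kappa,\delta}(v_\delta)}{\delta^{2\kappa}}
=\liminf_{\delta\to0}\frac{m_{\kappa,\delta}}{\delta^{2\kappa}},\qquad
D_\delta^2+\int_{\cS_\delta}\widehat W(\nabla v_\delta)\le C\delta^{2\kappa},
\label{C1}\\
\Lambda_\delta(v_\delta)-\cL_\delta(\cV_\delta,\GM_\delta)\to0,\qquad
(\cV_\delta,\GM_\delta)\rightharpoonup(\cV^0,\GR^0)
\ \text{ in }H^1(\cS)\times L^2(\cS).\label{C2}
\end{gather}
\end{lemma}

\begin{proof}
Put $\beta=1$ if all the $G_A$ vanish and $\beta=3/2$ otherwise, so that
$\beta<\kappa$. Let $v\in\D_\delta$. From \eqref{E1}, \eqref{E3}, the relation
$\cV'=\GM\Gt$ and the connectedness of $\cS$ we get
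$\|\cV\|_{H^1}+\|\GM\|_{L^2}\le C(1+D/\delta)$. Then \eqref{E1}, \eqref{E2} and
\eqref{work} give
\[
|\cL_\delta(\cV,\GM)|\le C(1+D/\delta^\beta),\qquad
|\Lambda_\delta(v)-\cL_\delta(\cV,\GM)|\le C(\delta+D/\delta^\beta).
\]
If $J_{\kappa,\delta}(v)\le0$, it follows that
\[
\frac c4D^2\le\int_{\cS_\delta}\widehat W(\nabla v)
\le\delta^{2\kappa}\Lambda_\delta(v)\le C\delta^{2\kappa}(1+D/\delta^\kappa).
\]
So $D\le C\delta^\kappa$ and all these terms are $O(\delta^{2\kappa})$. Since
$J_{\kappa,\delta}(I_d)=0$, we obtain
$-C\delta^{2\kappa}\le m_{\kappa,\delta}\le0$, and we can realize the lower
limit with deformations such that $J_{\kappa,\delta}(v_\delta)\le0$. The above
bounds give \eqref{C1} and, for a subsequence, \eqref{C2}. By \eqref{E1} the
distance from $\GM_\delta$ to the closed convex set $L^2(\cS;\cC)$ tends to $0$,
so $\GR^0$ belongs to this set. The other conditions defining $\VR_1$ follow
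from $\cV_\delta'=\GM_\delta\Gt$ and \eqref{E3}.
\end{proof}

\section{Asymptotic behavior of $m_{\kappa,\delta}$ for $1<\kappa<2$.}

In this section we assume, for the reasons given in Subsection \ref{SubG}, that
for every knot
\begin{equation}\label{H}
\GT_A=0,\qquad\text{and moreover }G_A=0\text{ if }\kappa\le3/2.
\end{equation}
Then $\cL$ is defined and weakly continuous on $H^1(\cS)\times L^2(\cS)$.

\begin{theorem}\label{T1}
For $1<\kappa<2$, under assumption \eqref{H},
\begin{equation}\label{res1}
\lim_{\delta\to0}\frac{m_{\kappa,\delta}}{\delta^{2\kappa}}
=\min_{(\cV,\GR)\in\VR_1}\big(-\cL(\cV,\GR)\big).
\end{equation}
\end{theorem}

\begin{proof}
{\it Step 1. Lower bound.} For the sequence of Lemma \ref{compact}, \eqref{C2}
gives $\Lambda_\delta(v_\delta)\to\cL(\cV^0,\GR^0)$. Since $\widehat W\ge0$, we
get $\liminf m_{\kappa,\delta}/\delta^{2\kappa}\ge-\cL(\cV^0,\GR^0)$.

\noindent{\it Step 2. Upper bound.} Let $(\cV,\GR)\in\VR_2$. The deformations of
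Proposition \ref{test}, with $w=0$, have elastic energy
$O(\delta^4)=o(\delta^{2\kappa})$. Hence
$\limsup m_{\kappa,\delta}/\delta^{2\kappa}\le-\cL(\cV,\GR)$. By Proposition
\ref{dense} this extends to all $(\cV,\GR)\in\VR_1$. So the limit exists and
$(\cV^0,\GR^0)$ is a minimizer.
\end{proof}

\section{Asymptotic behavior of $m_{2,\delta}$.}

For a skew-symmetric matrix $\GK$ we set
\begin{equation}\label{q}
q_i(\GK)=\min_{\psi\in H^1(\omega_i;\R^3)}
\int_{\omega_i}Q\big(\sym(\GK Y\otimes\Gt_i+\nabla_Y\psi)\big)\,dY.
\end{equation}
By the inequalities of Poincar\'e and Korn in the disc, the fields
$\sym\nabla_Y\psi$ form a closed subspace of $L^2$. So \eqref{q} is a projection
problem. It has a solution $\psi_\GK$ depending linearly on $\GK$, and $q_i$ is
a quadratic form. We write $q_i(\GK)=\GA_ik\cdot k$, with $\GA_i$ symmetric and
\[
k=(k_1,k_2,k_3)=(\GK\Gn\cdot\Gb,\ \GK\Gb\cdot\Gt,\ \GK\Gt\cdot\Gn).
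\]
In the frame $(\Gt,\Gn,\Gb)$, the first column of the matrix in \eqref{q} is
\[
\Big(Y_3k_2-Y_2k_3,\quad\tfrac12\big(\partial_{Y_2}\psi\cdot\Gt-Y_3k_1\big),\quad
\tfrac12\big(\partial_{Y_3}\psi\cdot\Gt+Y_2k_1\big)\Big).
\]
The field $(-Y_3,Y_2)$ is orthogonal to all gradients in the disc. Hence
$q_i(\GK)\ge\frac{c\pi}4|k|^2$, and $\GA_i$ is positive definite. It is the
matrix $\GA$ of \cite{BG}, computed in the frame of the $i$-th rod. For
$\GK=\GR^T\GR'$ the $k_l$ are the quantities $\Gamma_{i,l}(\GR)$ of that paper.

\begin{theorem}\label{T2}
For all forces as in Section 4,
\[
\lim_{\delta\to0}\frac{m_{2,\delta}}{\delta^4}=\min_{\VR_2}\cJ_2,\qquad
\cJ_2(\cV,\GR)=\sum_{i=1}^N\int_0^{L_i}q_i(\GR^T\GR')\,ds-\cL(\cV,\GR).
\]
\end{theorem}

\begin{proof}
For $\GR\in H^1(\cS;SO(3))$ and $w\in L^2(0,L_i;H^1(\omega_i;\R^3))$ on each
rod, we write
\begin{equation}\label{strain}
\GE(\GR,w)=\sym\big[\GR^T(\GR'Y\otimes\Gt+\nabla_Yw)\big].
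\end{equation}

\noindent{\it Step 1. Lower bound.} Take the sequence of Lemma \ref{compact}. By
\eqref{E1}, $\GM_\delta$ is bounded in $H^1(\cS)$, so it converges to $\GR^0$
weakly in $H^1$ and uniformly. From \eqref{E1} and \eqref{E3} we get
$(\cV^0,\GR^0)\in\VR_2$, and from \eqref{C2} we get
$\Lambda_\delta(v_\delta)\to\cL(\cV^0,\GR^0)$.

With $r_\delta$ the remainder in \eqref{dec}, the fields
\[
w_\delta=\frac{r_\delta}\delta,\qquad
\GH_\delta=\frac{\Pi_\delta\nabla v_\delta-\GM_\delta}\delta,\qquad
\GE_\delta=\frac{\Pi_\delta(\nabla v_\delta^T\nabla v_\delta)-\GI}{2\delta}
\]
are bounded in $L^2(\Omega)$, by \eqref{E1}, \eqref{W} and \eqref{C1}. We may
assume that they converge weakly to $w,\GH,\GE$. By \eqref{grad} and
$\cV_\delta'=\GM_\delta\Gt$,
\begin{align*}
\GH_\delta&=(\GM_\delta'Y+\delta\,\partial_sw_\delta)\otimes\Gt+\nabla_Yw_\delta,\\
\GE_\delta&=\frac{\GM_\delta^T\GM_\delta-\GI}{2\delta}
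+\sym(\GM_\delta^T\GH_\delta)+\frac\delta2\GH_\delta^T\GH_\delta.
\end{align*}
The first line shows, in the sense of distributions, that
$\GH=(\GR^0)'Y\otimes\Gt+\nabla_Yw$. In particular $\nabla_Yw\in L^2$. In the
second line the first term does not depend on $Y$, and the last one tends to $0$
in $L^1$. Taking odd parts with respect to $Y$ therefore gives
$\GE^{\rm odd}=\GE(\GR^0,w^{\rm even})$. Odd and even fields are orthogonal for
$\int_\omega Q$. So for almost every $s$, using $\psi=(\GR^0)^Tw^{\rm even}$ in
\eqref{q},
\begin{equation}\label{odd}
\int_{\omega_i}Q(\GE)\ge\int_{\omega_i}Q(\GE^{\rm odd})
\ge q_i\big((\GR^0)^T(\GR^0)'\big).
\end{equation}
Let $\chi_\delta$ be the indicator function of the set where
$s\in I_{i,\delta}$ and $|\GE_\delta|\le\delta^{-1/2}$. It tends to $1$ in
measure, so $\chi_\delta\GE_\delta\rightharpoonup\GE$ in $L^2(\Omega)$. By
\eqref{W},
\[
\frac1{\delta^4}\int_{\cS_\delta}\widehat W(\nabla v_\delta)
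\ge\frac1{\delta^2}\int_\Omega\chi_\delta W(\delta\GE_\delta)
=\int_\Omega Q(\chi_\delta\GE_\delta)+o(1).
\]
Weak lower semicontinuity and \eqref{odd} now give
$\liminf m_{2,\delta}/\delta^4\ge\cJ_2(\cV^0,\GR^0)$.

\noindent{\it Step 2. Upper bound.} Let $(\cV,\GR)\in\VR_2$. Proposition
\ref{test} gives
\[
\limsup_{\delta\to0}\frac{m_{2,\delta}}{\delta^4}
\le\int_\Omega Q(\GE(\GR,w))-\cL(\cV,\GR)
\]
for smooth $w$ vanishing near the ends of the rods. By density this holds for
all $w\in L^2(0,L_i;H^1(\omega_i;\R^3))$. For $w=\GR\psi_{\GR^T\GR'}$ the
right-hand side is $\cJ_2(\cV,\GR)$. So the limit exists and $(\cV^0,\GR^0)$ is
a minimizer.
\end{proof}

\begin{remark}
Let $Q(E)=\frac\lambda2(\operatorname{tr}E)^2+\mu|E|^2$, with Young modulus
$\mathsf E$ and Poisson ratio $\nu$. For a given first column, $Q(E)$ is least
when $E_{22}=E_{33}=-\nu E_{11}$ and $E_{23}=0$, where it equals
$\frac{\mathsf E}2E_{11}^2+2\mu(E_{12}^2+E_{13}^2)$. A quadratic $\psi$ with
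$\psi\cdot\Gt=0$ realizes these values. Thus
$q_i=\frac{\pi\mu}4k_1^2+\frac{\pi\mathsf E}8(k_2^2+k_3^2)$ for every $i$. The
second coefficient is printed as $\pi\mathsf E/4$ in \cite{BG}.
\end{remark}

\section{Appendix.}

\subsection{Test deformations.}

\begin{prop}\label{test}
Let $(\cV,\GR)\in\VR_2$. Let $w$ be smooth on each $\overline\Omega_i$ and zero
near $s=0$ and $s=L_i$. There are $v_\delta\in\D_\delta$ such that, with the
notation \eqref{strain},
\[
\Lambda_\delta(v_\delta)\to\cL(\cV,\GR),\qquad
\frac1{\delta^4}\int_{\cS_\delta}\widehat W(\nabla v_\delta)
\to\int_\Omega Q(\GE(\GR,w)).
\]
\end{prop}

\begin{proof}
We divide each segment $[0,L]$ into intervals of equal length
$h\in[\rho\delta,2\rho\delta]$. Let $\GM_\delta$ be the piecewise affine
interpolant of $\GR$, with two nodal values changed: $\GM_\delta(h)=\GR(0)$ and
$\GM_\delta(L-h)=\GR(L)$. On each interval of the mesh in $[2h,L-2h]$,
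$\GM_\delta'$ is the mean of $\GR'$. On $[0,2h]$ and on $[L-2h,L]$ its $L^2$
norm is at most $\sqrt2$ times that of $\GR'$. Hence $\GM_\delta\to\GR$ in
$H^1$, and so uniformly. The difference $\GM_\delta-\GR$ vanishes at nodes at
most $2h$ apart, and $\GM_\delta'$ is piecewise constant. Therefore
\begin{equation}\label{interp}
\|\GM_\delta-\GR\|_{L^2}\le2h\|\GM_\delta'-\GR'\|_{L^2}=o(\delta),\qquad
\delta\|\GM_\delta'\|_{L^\infty}\le C\delta h^{-1/2}\to0.
\end{equation}
Fix $\zeta\in C_c^\infty(]0,L[)$ with integral $1$, and put
\[
c_\delta=\int_0^L(\GR-\GM_\delta)\Gt=o(\delta),\qquad
\cV_\delta(s)=\cV(0)+\int_0^s(\GM_\delta\Gt+\zeta c_\delta).
\]
Then $\cV_\delta(L)=\cV(L)$ and $\cV_\delta\to\cV$ uniformly. In the rod we
define
\[
\Pi_\delta v_\delta=\cV_\delta+\delta\GM_\delta Y+\delta^2w.
\]
On the end piece of length $h$ at an extremity $A$, this is the rigid motion
$x\mapsto\cV(A)+\GR(A)(x-A)$, which is the same for all the rods ending at $A$.
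Using it in $B(A,\delta)$ as well when $A$ is a knot, we obtain
$v_\delta\in\D_\delta$. Formula \eqref{work}, with $r=\delta w$ and $r_A=0$,
gives the limit of the work.

By \eqref{grad}, $\Pi_\delta\nabla v_\delta=\GR+\delta\GH_\delta$, where
\[
\GH_\delta=\frac{\GM_\delta-\GR}\delta
+\Big(\frac{\zeta c_\delta}\delta+\GM_\delta'Y+\delta\,\partial_sw\Big)\otimes\Gt
+\nabla_Yw.
\]
By \eqref{interp}, $\GH_\delta\to\GR'Y\otimes\Gt+\nabla_Yw$ in $L^2(\Omega)$ and
$\delta\GH_\delta\to0$ uniformly. So $\det\nabla v_\delta>0$. The strain of
$v_\delta$ vanishes in the junctions. In the rods it equals $\delta\GE_\delta$,
with $\GE_\delta=\sym(\GR^T\GH_\delta)+\frac\delta2\GH_\delta^T\GH_\delta$. Since
$\GE_\delta\to\GE(\GR,w)$ in $L^2$ and $\delta\GE_\delta\to0$ uniformly,
\eqref{W} gives the limit of the energy.
\end{proof}

\subsection{Density of $\VR_2$ in $\VR_1$.}

\begin{prop}\label{dense}
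Every $(\cV,\GR)\in\VR_1$ is the weak limit in $H^1(\cS)\times L^2(\cS)$ of a
sequence in $\VR_2$.
\end{prop}

\begin{proof}
A {\it loop} is a Lipschitz map $[0,1]\to SO(3)$ equal to $\GI$ at both ends.

\noindent{\it Step 1.} We show that $(1-\eps)\GQ+\eps\GI$ is the mean of a loop
for all $\GQ\in\cC$ and $0<\eps\le1$. Running through two loops in succession
shows that the means of loops form a convex set, and this set contains $\GI$. So
we may assume that $\GQ\ne\GI$ is a rotation, of angle $\theta_0$. The rotation
of angle $\theta$ about the same axis is a real affine function of
$e^{i\theta}$. Write $(1-\eps)e^{i\theta_0}+\eps=\lambda e^{i\theta_1}$, with
$0\le\lambda<1$ and $0\le\theta_1<2\pi$. Let $\theta$ go from $0$ to $2\pi$ in
unit time, at constant speed except for a stop of duration $\lambda$ at
$\theta_1$. The full turn contributes nothing to the mean of $e^{i\theta}$,
which is thus $\lambda e^{i\theta_1}$. This is the required loop.

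\noindent{\it Step 2.} Let
$(\widetilde\cV_n,\widetilde\GR_n)=(1-\frac1n)(\cV,\GR)+\frac1n(\varphi,\GI)$,
which is in $\VR_1$. Divide each segment into $n$ equal intervals. On each
interval let $\GR_n$ be a rescaled loop with the same mean as $\widetilde\GR_n$.
Define $\cV_n$ on each segment by $\cV_n'=\GR_n\Gt$ and
$\cV_n(0)=\widetilde\cV_n(0)$. Then $\cV_n=\widetilde\cV_n$ and $\GR_n=\GI$ at
all the division points, in particular on $\Gamma$. So
$(\cV_n,\GR_n)\in\VR_2$. The bounded fields $\GR_n-\widetilde\GR_n$ have zero
mean on each interval, so they tend weakly to $0$. The result follows.
\end{proof}

\subsection{The forces $G_A$ for $1<\kappa<2$.}\label{SubG}

This subsection is not used in the proofs above. In the two examples, the only
force is $G_A$, at one knot $A\notin\Gamma_0$.

\begin{example}[the second condition in \eqref{H}]
Let $\kappa\le3/2$, $G_A\ne0$ and $\GT_A=0$, so that $\cL=0$. Choose
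$\psi\in C_c^\infty(\cJ_{A,\rho};\R^3)$ with $\int G_A\cdot\psi=1$, and let
$v(x)=x+\eps\delta\psi((x-A)/\delta)$. For small $\eps>0$ the elastic energy of
$v$ is at most $C\eps^2\delta^3$, while $\Lambda_\delta(v)=\eps$. Thus
$m_{\kappa,\delta}/\delta^{2\kappa}\le C\eps^2-\eps$ for all small $\delta$, and
\eqref{res1} is false.
\end{example}

\begin{example}[the first condition in \eqref{H}]
Let $\cS=[-1,1]\Ge_1$ consist of two segments with the knot $A=0$, and clamp
both ends. Let $G_A$ be the multiple of $z_1\Ge_1$ for which
$\GT_A=-\Ge_1\otimes\Ge_1$. We claim that
\[
\lim_{\delta\to0}\frac{m_{\kappa,\delta}}{\delta^{2\kappa}}=
\begin{cases}-2&\text{if }3/2<\kappa<5/3,\\ 0&\text{if }5/3<\kappa<2.\end{cases}
\]
The right-hand side of \eqref{res1} does not involve $\kappa$. So no definition
of $\GR(A)$ can make that formula valid for all $\kappa$.

Take the sequence of Lemma \ref{compact} and put
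$\tau_\delta=\GM_\delta\Ge_1=\cV_\delta'$. Then
$\Lambda_\delta(v_\delta)=1-\tau_\delta(0)\cdot\Ge_1+o(1)$, and
$|\tau_\delta(0)|\to1$ by \eqref{E2}. So the lower limit is at least $-2$. By
\eqref{E1} and \eqref{E3}, $\|\tau_\delta'\|_{L^2}\le C\delta^{\kappa-2}$ and
\[
\int_{-1}^1|\tau_\delta-\Ge_1|^2
=\int_{-1}^1(|\tau_\delta|^2-1)+2\int_{-1}^1(\Ge_1-\cV_\delta')\cdot\Ge_1
\le C\delta^{\kappa-1}.
\]
The inequality $\|u\|_{L^\infty}^2\le C\|u\|_{L^2}\|u\|_{H^1}$ gives
$|\tau_\delta(0)-\Ge_1|^2\le C\delta^{(3\kappa-5)/2}$. If $\kappa>5/3$, then
$\Lambda_\delta(v_\delta)\to0$, and the claim follows because
$m_{\kappa,\delta}\le0$.

Now let $\kappa<5/3$ and $\ell=\delta^{2/3}$. Let $\GR_\delta(s)$ be the
rotation about $\Ge_3$ of angle $\pi\max(0,1-|s|/\ell)$. Define $\cV_\delta$ by
$\cV_\delta'=\GR_\delta\Ge_1+c_\delta$ and $\cV_\delta(\pm1)=\pm\Ge_1$, which
determines a constant $c_\delta=O(\ell)$. The deformation
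$v(s\Ge_1+\delta Y)=\cV_\delta(s)+\delta\GR_\delta(s)Y$ is in $\D_\delta$, and
$|\nabla v-\GR_\delta|\le C(\ell+\delta|\GR_\delta'|)\to0$ uniformly. Its
elastic energy is at most
$C\delta^2(\ell^2+\delta^2/\ell)=O(\delta^{10/3})=o(\delta^{2\kappa})$. In the
junction $\nabla v$ tends uniformly to the half-turn about $\Ge_3$, so
$\Lambda_\delta(v)\to2$. This proves the claim.
\end{example}

The structure in the last example is taut. When there is some slack, the term
containing $\GR(A)$ does have a correct interpretation.

\begin{prop}
Let $3/2<\kappa<2$ and let the $G_A$ be arbitrary. Assume that some
$\cV^*\in H^1(\cS;\R^3)$, affine on each segment and equal to $\varphi$ on
$\Gamma_0$, satisfies $|(\cV^*)'|<1$. (If $\Gamma_0$ is one point, a constant
will do.) Then \eqref{res1} holds when the $\GR(A)$, $A\in\cK$, are treated as
additional unknowns in $SO(3)$, equal to $\GI$ if $A\in\Gamma_0$.
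\end{prop}

\begin{proof}
In Step 1 of the proof of Theorem \ref{T1}, \eqref{E2} and \eqref{E3} allow us
to assume that the $\GM_\delta(A)$ converge to such rotations. For Step 2 we
need Proposition \ref{dense} with prescribed values of $\GR_n$ at the knots.

The set $\cC$ is invariant under left and right multiplication by rotations, and
it contains $\Ge_1\otimes\Ge_1=\frac12(\GI+\operatorname{diag}(1,-1,-1))$. So it
contains the tensor product of any two unit vectors. Hence $0$ is interior to
$\cC$, and so is $\GR^*=(\cV^*)'\otimes\Gt$. In the proof of Proposition
\ref{dense} replace $(\varphi,\GI)$ by $(\cV^*,\GR^*)$. The means to be realized
are then interior to $\cC$. An interior point has the form
$(1-\eps)\GQ+\eps\GI$ with $\GQ\in\cC$ and $\eps>0$, so it is the mean of a
loop. It is also the mean of a Lipschitz path in $SO(3)$ with any given end
points: join these to $\GI$ in a short time, and insert a loop whose mean, still
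interior, makes up the difference. We use such paths on the intervals adjacent
to the knots.
\end{proof}

\end{document}
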